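\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\X{\mathcal{X}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\SU{\operatorname{SU}}
\def\Hom{\operatorname{Hom}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\dlog{\operatorname{dlog}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exmp}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fibred knots and Frobenius representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14, 14M35}
\keywords{Fibred Knots, Twisted Alexander Invariants, Character Varieties}

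\begin{abstract}
We define a non-abelian analogue of the Alexander polynomial by counting
the representations of the commutator subgroup of a knot group into
$\SL_2$ on which the meridian acts as the Frobenius map. We show that
these counts, together with the genus and the Alexander polynomial,
detect whether a hyperbolic knot is fibred. Thus finite representations
of cyclic branched covers detect fibredness already in dimension two.
The main step is a rigidity theorem for the birational maps between
character varieties of surfaces that come from Seifert surface exteriors.
\end{abstract}

\maketitle

\section{Introduction and main results}

A knot $K$ in $S^3$ is \emph{fibred} if its exterior is a surface bundle
over the circle. The Alexander polynomial $\Delta$ of a fibred knot of
genus $g$ is monic of degree $2g$, but many non-fibred knots share this
property. Cha~\cite{Cha} found stronger obstructions in the twisted
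Alexander invariants of finite representations of cyclic branched
covers; see also~\cite{GKM,FK}. Friedl and Vidussi~\cite{FV} proved that
such obstructions are complete when all finite groups are used. Their
theorem gives no bound on the dimension of the representations.
Whether representations into $\SL_2$ see fibredness has been studied
through the conjecture of Dunfield, Friedl and Jackson~\cite{DFJ} on the
holonomy of a hyperbolic knot, and through monic characters;
see~\cite{KM} for recent work. Apart from computations, the positive
results known to us concern special families of knots.

In this paper we show that two-dimensional finite representations do
detect the fibredness of every hyperbolic knot, provided that they are
\emph{counted}. Let $\pi'$ be the commutator subgroup of the knot group
$\pi$, and let $\mu$ be a meridian. Let $q$ be a power of a prime $p$,
let $k=\overline{\F}_p$, and let $F$ raise the entries of a matrix to the
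$q$-th power. Define $N_\pm(q)$ to be the number, possibly infinite, of
homomorphisms $\rho\colon\pi'\to\SL_2(k)$ such that
\begin{equation}\label{eq:frob}
\rho(\mu^{\pm1}\gamma\mu^{\mp1})=F(\rho(\gamma))
\quad\text{for all }\gamma\in\pi'.
\end{equation}
We call them \emph{Frobenius representations}. Each has finite image and
factors through the group of a cyclic branched cover. Define $N'_\pm(q)$
in the same way with the ring of dual numbers $k[\epsilon]$ in place of
$k$, where $\epsilon^2=0$ and $F(\epsilon)=\epsilon$.

We normalize $\Delta\in\Z[t]$ to have a positive constant term. If
$\SL_2$ is replaced by $\GL_1$, the count is the prime-to-$p$ part of
$|\Delta(q)|$. In this sense $N_\pm$ is a non-abelian Alexander
polynomial. For a hyperbolic knot, let $\Delta^{\Ad}$ be the order of
the $\C[t^{\pm1}]$-module $H_1(\pi';\mathfrak{sl}_2(\C))$, twisted by
the holonomy.

\begin{thm}\label{thm:main}
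Let $K$ be a hyperbolic knot of genus $g$ whose Alexander polynomial is
monic of degree $2g$. The following are equivalent.
\begin{enumerate}
\item $K$ is fibred.
\item For infinitely many primes $p$, all sufficiently large powers $q$
of $p$, and both signs,
$$N_\pm(q)=q^{2g}\Delta(q^2),\qquad N'_\pm(q)=q^{8g}\Delta(q^2).$$
\item The polynomial $\Delta^{\Ad}$ has degree $6g-3$, and for infinitely
many primes $p$ and both signs, $N_\pm(q)/q^{6g}\to1$ as $q$ runs over
the powers of $p$.
\end{enumerate}
\end{thm}

The last condition says that the non-abelian Alexander polynomial is
monic. Dimension two is the least possible, since there are non-fibred
hyperbolic knots with $\Delta$ monic of degree $2g$~\cite{FK}. The proof
uses neither the theorem of Friedl and Vidussi nor virtual fibring,
subgroup separability or Floer homology.

In Section~\ref{sec:frob} we relate the counts to the exterior $X$ of a
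minimal genus Seifert surface $S$. Let
$i_\pm\colon\pi_1(S)\to\pi_1(X)$ be the two push-offs. By Hrushovski's
twisted Lang--Weil estimate, the counts bound the numbers $d_\pm$ of
nondegenerate extensions, along $i_\pm$, of a generic
$\SL_2(\C)$-representation of $\pi_1(S)$. In Section~\ref{sec:fibred} we
compute the counts for fibred knots. The converse rests on the following
theorem, which recovers a monodromy from these two numbers.

\begin{thm}\label{thm:rigid}
Let $K$ be any knot of genus $g\ge1$ with $\Delta$ monic of degree $2g$.
If $d_+=d_-=1$, there is a homeomorphism $h$ of $S$, fixing $\partial S$,
such that $\rho\circ i_+=\rho\circ i_-\circ h_*$ for every nondegenerate
representation $\rho\colon\pi_1(X)\to\SL_2(\C)$.
\end{thm}

The hypothesis gives only a birational map between representation
varieties, and the problem is to show that it has no poles. We do this
in Sections~\ref{sec:val} and~\ref{sec:rigid}, by combining the symplectic
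structure, the compactness of $\SU(2)$, and the root of unity phenomenon
of Cooper, Culler, Gillet, Long and Shalen~\cite{CCGLS}. A theorem of
March\'e and Simon~\cite{MS} on regular automorphisms then supplies $h$.

In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}, and also the
following result, in which hyperbolicity is not assumed.

\begin{cor}\label{cor:free}
Suppose that $\Delta$ is monic of degree $2g$ and that $K$ has a minimal
genus Seifert surface whose exterior is a handlebody. Then $K$ is fibred
if and only if $N_\pm(q)/q^{6g}\to1$ for both signs, along the powers of
infinitely many primes.
\end{cor}

Frobenius representations are periodic points of the representation
shifts of Silver and Williams~\cite{SW}. The idea of producing finite
quotients by equating a monodromy with the Frobenius map is due to
Borisov and Sapir~\cite{BS}, who used it for mapping tori of free group
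endomorphisms. We do not treat general satellite knots, and our results
do not decide the conjecture of~\cite{DFJ}, which concerns a single
representation.

\section{Frobenius representations}\label{sec:frob}

Throughout the paper $K$ has genus $g\ge1$ and $\Delta$ is monic of
degree $2g$. Let $S_\pm\subset\partial X$ be the two copies of $S$.
The Seifert matrix is unimodular, so $H_*(X,S_\pm;\Z)=0$. With the base
point on $\partial S$,
$$\pi=\langle\pi_1(X),\mu\mid\mu\,i_-(\gamma)\mu^{-1}=i_+(\gamma),\
\gamma\in\pi_1(S)\rangle .$$
The maps $i_\pm$ are injective and agree on the boundary loop.

Consider the schemes over $\Z$
$$Y=\Hom(\pi_1(X),\SL_2),\qquad A=\Hom(\pi_1(S),\SL_2)=\SL_2^{2g},$$
and the restriction maps $r_\pm\colon Y\to A$. The group $\pi'$ is the
amalgam of the groups $\mu^j\pi_1(X)\mu^{-j}$, $j\in\Z$. Therefore
\begin{equation}\label{eq:count}
N_\pm(q)=\#\{z\in Y(k)\mid r_\pm(z)=F(r_\mp(z))\},
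\end{equation}
and likewise over $k[\epsilon]$. If the entries of $z$ lie in
$\F_{q^d}$, the corresponding representation is invariant under $\mu^d$,
so it factors through the group of the $d$-fold branched cover.

Let $V\subset Y$ be the open subscheme on which both $r_+$ and $r_-$ are
\'etale. We call its points \emph{nondegenerate}, and we let $d_\pm$ be
the generic degree of $r_\pm\colon V_\C\to A_\C$. Up to homotopy $X$ is
obtained from $S_\pm$ by attaching equally many $1$-cells and $2$-cells,
say $m$ of each. So $Y$ is locally cut out of $A\times\SL_2^m$ by $3m$
equations. It follows that, over any field, the tangent spaces of $Y$
have dimension at least $6g$, and that $r_\pm$ is \'etale exactly where
its differential is injective. Over $\C$, the kernel of this differential
at $z$ is $H^1(X,S_\pm;\Ad z)$.

\begin{lem}\label{lem:two}
Every representation $\pi_1(S)\to\SL_2(\C)$ whose image is a finite
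$2$-group lies in $r_+(V)$ and in $r_-(V)$. The trivial representation
lies in $V$, so $d_\pm\ge1$.
\end{lem}

\begin{proof}
By Stallings' theorem~\cite{St2}, $i_\pm$ induces isomorphisms on all
lower central quotients. Hence the representation extends along either
map to $z\colon\pi_1(X)\to P$, where $P$ is its image. The augmentation
ideal of $\F_2[P]$ is nilpotent, so the $P$-covers of both pairs
$(X,S_\pm)$ are acyclic over $\F_2$, and thus over $\C$. Since $\Ad z$ is
a summand of a free $\C[P]$-module, $z$ is nondegenerate.
\end{proof}

We use the following case of the twisted Lang--Weil
estimate~\cite{Hr,SV}. Let $U$ be a geometrically irreducible variety of
dimension $e$ over $\F_p$, let $U'$ be an irreducible variety over $k$,
and let $a,b\colon U'\to U_k$ be \'etale. As $q\to\infty$ through the
powers of $p$, the number of solutions of $b(z)=F(a(z))$ is
$\deg(a)q^e+O(q^{e-1/2})$.

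\begin{lem}\label{lem:count}
For all but finitely many $p$, we have
$\liminf_q N_\pm(q)/q^{6g}\ge d_\mp$.
\end{lem}

\begin{proof}
The map $r_\mp\colon V\to A$ is finite \'etale of degree $d_\mp$ over a
nonempty open subscheme of $A$, and this subscheme meets $A_k$ for all
but finitely many $p$. Apply the estimate to each component of the smooth
variety $V_k$, and use~\eqref{eq:count}.
\end{proof}

\begin{lem}\label{lem:dual}
If $N'_+(q)=q^{6g}N_+(q)<\infty$, then every $z$ counted by $N_+(q)$ is
nondegenerate.
\end{lem}

\begin{proof}
Trivialize the tangent bundle of $A$ by translations. The lifts of $z$
counted by $N'_+(q)$ are the vectors $\xi\in T_zY_k$ satisfying
$dr_+(\xi)=F(dr_-(\xi))$. These are $6g$ equations of degree at most $q$,
with a finite nonempty set of solutions. Thus $\dim T_zY_k=6g$, and by
B\'ezout's theorem there are at most $q^{6g}$ solutions. The hypothesis
forces equality for every $z$. If $dr_-$ or $dr_+$ were singular, a
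nontrivial linear combination of the equations would be linear, or the
$q$-th power of a linear equation. There would then be at most
$q^{6g-1}$ solutions.
\end{proof}

The next lemma is the usual relation between degrees and twisted homology
products; compare~\cite{FK,AD}. We fix a lift of the holonomy to
$\SL_2(\C)$.

\begin{lem}\label{lem:ad}
If $K$ is hyperbolic, the restriction of the holonomy to $\pi_1(X)$ is
nondegenerate if and only if $\Delta^{\Ad}$ has degree $6g-3$.
\end{lem}

\begin{proof}
Take homology with adjoint coefficients, which are self-dual. The image
of $\pi_1(S)$ is Zariski dense, so $H_0(S)=H_0(X)=0$. By Euler
characteristics, $\dim H_1(S)=6g-3\le\dim H_1(X)$. The twisted Alexander
module is the cokernel of
$ti_--i_+\colon H_1(S)[t^{\pm1}]\to H_1(X)[t^{\pm1}]$. Its order has
degree $6g-3$ exactly when both maps $i_\pm$ are isomorphisms, that is,
when $H_1(X,S_\pm)=0$.
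\end{proof}

\section{Fibred knots}\label{sec:fibred}

For a fibred knot the counts obey a formula of the same kind as
Steinberg's formula for the order of a finite group of Lie
type~\cite{Ste}.

\begin{thm}\label{thm:fibred}
If $K$ is fibred, then for every prime $p$ and all sufficiently large
powers $q$ of $p$, we have $N_\pm(q)=q^{2g}\Delta(q^2)$ and
$N'_\pm(q)=q^{8g}\Delta(q^2)$.
\end{thm}

\begin{proof}
Here $r_\pm$ are isomorphisms, and $\Phi=r_+r_-^{-1}$ is the automorphism
of $A$ induced by the monodromy $h$. By~\eqref{eq:count}, $N_+(q)$ is the
number of fixed points of $\Phi^{-1}F$. By Fujiwara's
theorem~\cite{Fu,Va}, for large $q$ this is the Lefschetz number of
$\Phi^{-1}F$ on $H^*_c(A_k;\Q_\ell)$, where $\ell\ne p$.

The cohomology of $\SL_2$ is generated by a primitive class of degree
three, on which $F$ acts by $q^2$. Pulling it back by the evaluation maps
identifies $H^*(A_k;\Q_\ell)$ with the exterior algebra on
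$H_1(S;\Q_\ell)$, placed in degree three, and $\Phi$ acts through $h_*$.
By Poincar\'e duality,
$$N_+(q)=q^{6g}\det(1-q^{-2}h_*)=q^{2g}\Delta(q^2).$$
The same holds for $N_-$, since $\Delta$ is symmetric. Finally, the
equation for lifts in the proof of Lemma~\ref{lem:dual} has the form
$F(\xi)=M\xi$ with $M\in\GL_{6g}(k)$. By Lang's theorem it has exactly
$q^{6g}$ solutions.
\end{proof}

\begin{exmp}
For large powers $q$ of any prime, the trefoil has
$N_\pm(q)=q^6-q^4+q^2$ and the figure eight knot has
$N_\pm(q)=q^6-3q^4+q^2$.
\end{exmp}

\section{Valuations on character varieties}\label{sec:val}

Let $\Sigma$ be a closed oriented surface of genus at least three. Let
$\X$ be its $\SL_2(\C)$-character variety, of dimension $2n$, with
coordinate ring $\OO$ and function field $\K$. All valuations are
trivial on $\C$. We need the following known facts.

\begin{enumerate}
\item[(a)] $\X$ is irreducible, normal and defined over $\Q$~\cite{Si}.
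The irreducible characters form a smooth open set, whose complement has
codimension at least two. It carries Goldman's algebraic symplectic form
$\omega$, defined over $\R$~\cite{Go1}. The irreducible
$\SU(2)$-characters form a connected totally real submanifold
$\X_{\SU}$ of dimension $2n$, dense among all $\SU(2)$-characters.
\item[(b)] The trace functions of multicurves form a basis of
$\OO$~\cite{CM}. For a dense set of measured laminations, distinct
multicurves have distinct intersection numbers with the
lamination~\cite{MS}.
\item[(c)] For $e\ge2$, the product of $e$ commutators
$\SL_2^{2e}\to\SL_2$ is flat, has irreducible fibres, and is a submersion
at irreducible tuples. (By Frobenius' character formula every fibre has
$q^{6e-3}(1+O(q^{-1}))$ points over $\F_q$, and every component has
dimension at least $6e-3$; now apply the Lang--Weil estimate. For the
last assertion see~\cite{Go1}.)
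\end{enumerate}

We also use the algebraic form of Fenchel--Nielsen coordinates. Let
$c_1,\dots,c_n$ be a pants decomposition. Write
$t_j=\tr c_j=\lambda_j+\lambda_j^{-1}$ and
$\Lambda=\C(\lambda_1,\dots,\lambda_n)$. For generic $t$, the
representation of each pair of pants is irreducible and is determined up
to conjugacy by $t$. The gluings along each $c_j$ form a torsor under the
centralizer of $c_j$. So over $\Lambda$ the generic fibre of
$t\colon\X\to\C^n$ is a torsor under a split torus, and
$\OO\otimes_{\C[t]}\Lambda$ is a Laurent polynomial ring in $n$ variables
over $\Lambda$. Its fraction field $L=\K(\lambda)$ is Galois over $\K$,
with group generated by the involutions $\iota_j$ that invert $\lambda_j$
and fix the other $\lambda_i$.

By~\cite{Go2} the torus action is generated by the commuting Hamiltonian
derivations $D_j=\{\log\lambda_j,\,\cdot\,\}$. Thus, with $\omega$
suitably normalized, every monomial $e$ (with any coefficient in
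$\Lambda^*$) satisfies $D_je=k_je$ for a \emph{weight}
$(k_1,\dots,k_n)\in\Q^n$. The weights form a lattice of rank $n$, each
weight space has dimension one over $\Lambda$, and $\iota_j$ changes the
sign of $k_j$. Choose monomials $u_j$ whose weights are a common positive
multiple of the unit vectors. Then, for a nonzero constant $a_0$,
\begin{equation}\label{eq:omega}
\omega=a_0\sum_j\dlog\lambda_j\wedge\dlog u_j+\beta,
\qquad\beta\in\Omega^2_{\Lambda/\C}.
\end{equation}
Indeed, for the right $a_0$ the difference is closed and its contraction
with every $D_j$ vanishes. In particular $\omega^n$ is a constant multiple
of $\bigwedge_j\dlog\lambda_j\wedge\dlog u_j$.

\begin{lem}\label{lem:generic}
Let $\Psi$ be a birational self-map of $\X$ that preserves $\omega$. There
is a real valuation $v$ of $\K$ such that $v(f)<0$ and
$v(f\circ\Psi)<0$ for every nonconstant $f\in\OO$.
\end{lem}

\begin{proof}
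Call a real valuation of $\K$ \emph{generic} if, for some extension to
$L$, the $2n$ numbers $v(\lambda_j),v(u_j)$ are linearly independent over
$\Q$.

Let $\Gamma\subset\R$ be a $\Q$-subspace of dimension $2n$. Embed the
algebraic closure $\overline\K$ in the algebraically closed field of Hahn
series $\C((\Gamma))$, sending the $\lambda_j,u_j$ to monomials whose
exponents are a basis of $\Gamma$. This defines a generic valuation $v$.
The derivations $\partial_i$ dual to the forms
$\dlog\lambda_j,\dlog u_j$ act termwise on series. So for $x\ne0$, the
series $\partial_ix/x$ has nonnegative valuation, and its constant term
is the $i$-th coordinate of $v(x)$. Extend $\Psi^*$ to $\overline\K$.
As $\Psi$ preserves $\omega^n$, the logarithmic Jacobian of
$(\Psi^*\lambda,\Psi^*u)$ with respect to $(\lambda,u)$ is one. Taking
constant terms, we see that $v\circ\Psi^*$ is generic too.

It remains to show that any generic $v$ is negative on nonconstant
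elements of $\OO$. Applying some of the $\iota_j$, assume that all
$v(\lambda_j)<0$. For $(a,b)\in\R^{2n}$ near $(v(\lambda),v(u))$, let
$v_{a,b}$ be the monomial valuation that gives $\lambda_j,u_j$ the values
$a_j,b_j$. For fixed $f\ne0$, the function $v_{a,b}(f)$ is continuous and
piecewise linear over $\Q$. It is therefore linear near the point
corresponding to $v$.

Suppose that the coordinates of $(a,b)$ are independent over $\Q$. For
large $T$ choose a Fuchsian character with $|\lambda_j|=e^{-Ta_j}$ and
$|u_j|=e^{-Tb_j}$; the second condition is arranged by twisting. A single
term dominates, so $T^{-1}\log|f|\to-v_{a,b}(f)$. By Thurston's
compactification~\cite{FLP}, the function $\gamma\mapsto-v_{a,b}(\tr\gamma)$
on simple closed curves is the intersection number with a measured
lamination $m(a,b)$. By continuity this holds for all nearby $(a,b)$.

The numbers $v(\tr\gamma)$ span a $\Q$-space of dimension $2n$. To see
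this, note that $v(t_j)=v(\lambda_j)$, and take a curve that crosses $c_j$
and no other $c_i$. The weights in its trace are multiples of the $j$-th
unit vector, are symmetric about zero, and are not all zero. The Dehn
twist along $c_j$ changes the valuation of a monomial by a fixed nonzero
multiple of $k_jv(\lambda_j)$. After enough twisting, the dominant term
has nonzero weight. This puts $v(u_j)$ in the span.

Consequently $(a,b)\mapsto m(a,b)$ is injective near $v$. The space of
measured laminations is a $2n$-manifold, so the map is open there. If two
distinct multicurves had the same value under $v$, they would have the
same value under all nearby $v_{a,b}$, contrary to~(b). Hence $v(f)$ is
the least value of a multicurve occurring in $f$, and every nonempty
multicurve has negative value.
\end{proof}

A \emph{symplectic place} is a divisorial valuation
$w\colon\K^*\to\Z$, assumed surjective, such that $\omega$ is regular and
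nondegenerate on its valuation ring. The order along a prime divisor of
$\X$ is an example. Conversely, a symplectic place whose centre on $\X$
exists and is generically an irreducible character is the order along a
prime divisor. This is because $\omega^n$ vanishes along every
exceptional divisor over the smooth locus.

A valuation of $L$ will be called \emph{monomial} if its value on each
Laurent polynomial is the least of its values on the weight components.

\begin{lem}\label{lem:place}
Let $w$ be a symplectic place that is nonnegative on $\C[t]$ and
nontrivial on $\C(t)$, and extend it to $L$.
\begin{enumerate}
\item The centre of $w$ on the torus with coordinates $\lambda$ is a prime
divisor $H$.
\item Either $w$ is monomial, or $w(t_j^2-4)=1$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a derivation $\xi$ \emph{logarithmic} if $w(\xi x)\ge w(x)$ for all
$x$. In residue characteristic zero this property passes to finite
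extensions.

(1) Let $G\in\C(t)$ with $w(G)\ge0$. The derivation $\{G,\,\cdot\,\}$ of
$\K$ preserves the valuation ring. It kills $\C(t)$, which contains an
element of positive value, so it is logarithmic. Apply it to $u_j$ to get
$w(\lambda_j\,\partial G/\partial\lambda_j)\ge0$. Thus $dG$ is an
integral combination of the $\dlog\lambda_j$. The $\lambda_j$ are units.
Passing to the residue field, we find that $d\bar G$ is a combination of
the $d\bar\lambda_j$, so $\bar G$ is algebraic over $\C(\bar\lambda)$.
Since $w$ is divisorial, the residue field of $\C(t)$ has transcendence
degree $n-1$. Hence so does $\C(\bar\lambda)$.

(2) We have $D_j=(\lambda_j-\lambda_j^{-1})^{-1}\{t_j,\,\cdot\,\}$ and
$w(\lambda_j-\lambda_j^{-1})=a/2$, where $a=w(t_j^2-4)$. If $a=0$, then
$D_j$ is logarithmic by the first part. If $a\ge2$, apply the inequality
$w(\{x,y\})\ge w(x)+w(y)-1$, valid on $\K$, with $x=t_j\pm2$. Since
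$a-1\ge a/2$, again $D_j$ is logarithmic. The weight components of a
Laurent polynomial are obtained from it by applying polynomials in the
$D_j$ with rational coefficients. So if all $D_j$ are logarithmic, $w$ is
monomial.
\end{proof}

We now describe the places that occur in the next section. Let $w$ be a
symplectic place. Let $\Omega$ be a valued extension of $(\K,w)$ with the
same value group, and let $\rho\colon\pi_1(\Sigma)\to\SL_2(\Omega)$ realize
the generic character. Suppose that $\rho$ fixes no vertex of the
Bruhat--Tits tree; equivalently, $w$ is negative on some element of $\OO$.
Pulling back the midpoints of edges by an equivariant map, we find a
pants decomposition in which each pants group fixes a vertex. Choose such
a vertex, equivariantly, for each lifted pair of pants. Let $\delta_j$ be
the distance between the vertices on the two sides of a lift of $c_j$.
The $\delta_j$ are not all zero. We say that $w$ satisfies the
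\emph{boundary relation} if, for some extension to $L$, the residues
satisfy
\begin{equation}\label{eq:rel}
\textstyle\prod_j\bar\lambda_j^{\,\delta_j}=1 .
\end{equation}

\begin{prop}\label{prop:key}
Suppose that $w$ is as above and satisfies the boundary relation. Let
$f\in\OO$ be defined over $\Q$, with $w(f)>0$. Then $f$ vanishes either at
the character of a representation whose image is a finite $2$-group, or
on a subset of $\X_{\SU}$ of dimension at least $2n-1$.
\end{prop}

\begin{proof}
By~\eqref{eq:rel}, Lemma~\ref{lem:place} applies, and
$H=\{\lambda^m=\zeta\}$, where $m\in\Z^n$ is primitive, $\delta$ is a
multiple of $m$, and $\zeta$ is a root of unity.

\smallskip
\emph{Case 1: $w$ is monomial.} Let $P\in\C[t]$ be the irreducible
equation of the image of $H$. We first show that $f$ vanishes on every
component of $\{P=0\}\subset\X$. Let $W$ be the order along such a
component. By Lemma~\ref{lem:place} it has an extension to $L$ with centre
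$H$.

Rescale all valuations with centre $H$ so that they restrict to
$\operatorname{ord}_H$ on $\Lambda$. The monomial real valuations with
this restriction form an affine space, with coordinates
$v(u_1),\dots,v(u_n)$. The function $v\mapsto v(f)$ is concave on it,
being a minimum of affine functions.

Let $v$ be any extension of a symplectic place with centre $H$. As
$\omega$ is regular at $v$, equation~\eqref{eq:omega} shows that $\beta$
has a logarithmic pole along $H$, and taking residues gives
$$\textstyle a_0\sum_jv(u_j)\dlog\bar\lambda_j=\pm\operatorname{Res}_H\beta,$$
with a sign independent of $v$. The only linear relations with constant
coefficients among the forms $\dlog\bar\lambda_j$ on $H$ are the multiples
of $m$. So the points $(v(u_j))_j$, for all such $v$, lie on a single line
$\mathcal L$ with direction $m$.

Suppose that $W$ is monomial. Let $\kappa$ be the automorphism of $L$
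that conjugates the constants, fixes $\Q(\X)$, and inverts all the
$\lambda_j$. It preserves $f$, $\OO$ and $\omega$. It also preserves $H$,
because $|\zeta|=1$. Since it negates all weights, it acts on $\mathcal L$
as a reflection. The set of $v\in\mathcal L$ that are nonnegative on
$\OO$ is convex and invariant under $\kappa$. It contains $W$ but not $w$.
Hence $W$ lies between $w$ and $w\circ\kappa$. Both of these are positive
on $f$, so $W(f)>0$ by concavity.

Suppose that $W$ is not monomial. By Lemma~\ref{lem:place},
$H=\{\lambda_j=\pm1\}$ for some $j$, and $\iota_j$ generates the inertia
group of $W$. This involution acts on $\mathcal L$ as a reflection. It
fixes the monomial valuation $W^\flat\in\mathcal L$ that agrees with $W$
on monomials. Thus $W^\flat$ is the midpoint of $w$ and $w\circ\iota_j$,
and $W(f)\ge W^\flat(f)>0$.

We have shown that $f$ vanishes at every character whose eigenvalues can
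be chosen to satisfy $\lambda^m=\zeta$. As $f$ is defined over $\Q$, we
may take $\zeta=e^{2\pi i/r}$, where $r$ is the order of $\zeta$. If
$r=1$, then $f$ vanishes at the trivial character. Let $r\ge2$. On
$\SU(2)$-characters write $t_j=2\cos\theta_j$ with $0\le\theta_j\le\pi$,
and put $\Theta=\sum|m_j|\theta_j$. Then $f$ vanishes where
$\Theta=2\pi/r$. The minimum of $\Theta$ is zero. If its maximum exceeds
$2\pi/r$, this level set separates $\X_{\SU}$, and we are done.

There is a unitary representation with all $\theta_j=2\pi/3$, obtained by
gluing abelian representations of the pants. So the maximum exceeds $\pi$
if $\sum|m_j|\ge2$. Otherwise $\Theta=\theta_j$ for some $j$. There is a
representation into the quaternion group of order eight that sends $c_j$
to $-I$: use a central representation if $c_j$ is nonseparating, and one
handle on each side if it separates. This settles $r\ge3$, and for $r=2$
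the function $f$ vanishes at that representation.

\smallskip
\emph{Case 2: $w$ is not monomial.} Say $w(t_1^2-4)=1$, so that
$H=\{\lambda_1=\pm1\}$ and $\delta_j=0$ for $j>1$. Put $c=c_1$. The matrix
$\eta=\rho(c)\mp I$ has an Eisenstein characteristic polynomial. Therefore
$\rho(c)$ fixes exactly two vertices, which are adjacent and are exchanged
by $\eta$. It follows that $\delta_1=1$, and~\eqref{eq:rel} gives
$H=\{\lambda_1=1\}$.

No element of $\SL_2(\Omega)$ takes a vertex to a neighbour. So $c$
separates $\Sigma$ into surfaces $\Sigma_1,\Sigma_2$, whose groups fix the
two vertices respectively. Both surfaces have genus at least two. Indeed,
if $\Sigma_i$ had genus one, its residual representation would be
reducible, since the commutator $c$ has trace two. The invariant line
would be the unique line fixed by $c$. Then $\pi_1(\Sigma_i)$ would fix
both vertices, and $\rho$ would have a fixed vertex.

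Let $\sigma$ be the automorphism of $\{t_1\ne2\}\subset\X$ that conjugates
the restriction of a representation $\alpha$ to $\pi_1(\Sigma_2)$ by
$\alpha(c)-I$. Its square is a Dehn twist. Locally it is the time one map
of the Hamiltonian flow of a function of $t_1$, so it preserves $\omega$.
Thus $W=w\circ\sigma^*$ is a symplectic place. It is nonnegative on $\OO$,
because $\sigma(\rho)$ fixes a vertex. The residues of $t_2,\dots,t_n$ are
algebraically independent, so the residual character is irreducible on a
pair of pants not adjacent to $c$. Hence $W$ is the order along a prime
divisor in $\{t_1=2\}$. By~(c), and the irreducibility of the unipotent
variety, $\{t_1=2\}$ is irreducible. Since
$W(f\circ\sigma^{-1})=w(f)>0$, the function $f\circ\sigma^{-1}$ is regular
on $\X$ and vanishes on $\{t_1=2\}$.

Let $\alpha$ be a representation with $\alpha(c)=I$ that is irreducible on
both sides of $c$. By~(c) it is a limit of representations $\alpha_s$ with
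$\alpha_s(c)=\operatorname{diag}(s,s^{-1})$ and $s\to1$. Then
$f(\sigma^{-1}\alpha_s)\to0$, while $\sigma^{-1}\alpha_s$ tends to the
representation obtained from $\alpha$ by conjugating its second side by
$\operatorname{diag}(1,-1)$. Thus $f$ vanishes on all representations that
kill $c$ and are irreducible on both sides. By~(c) these are dense among
the representations that kill $c$. So $f$ vanishes at the trivial
character.
\end{proof}

\begin{remark}
Nontrivial $2$-groups have to be allowed in Proposition~\ref{prop:key}.
Conjugation of one side of a separating curve $c$ by $\alpha(c)+I$ is a
birational symplectic map that preserves unitary characters and is regular
at the trivial character, but it has poles along $\{\tr c=-2\}$.
\end{remark}

\section{Seifert surfaces with birational restriction maps}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. We work over $\C$ and
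assume that $d_+=d_-=1$. Every component of $V$ dominates $A$, so $V$ is
irreducible and the maps $r_\pm\colon V\to A$ are open immersions. The
birational map
$$\Phi=r_+r_-^{-1}\colon A\dashrightarrow A$$
is defined over $\Q$, commutes with conjugation, fixes the trivial
representation, and preserves the image of the boundary loop. The set $V$
is stable under taking the inverse conjugate transpose. Hence $\Phi^{-1}$
takes the unitary points of $r_+(V)$ to unitary points.

Let $S'$ be a surface of genus three with one boundary component, and put
$\Sigma=S\cup_\partial S'$. Write the points of
$B=\Hom(\pi_1(\Sigma),\SL_2(\C))$ as pairs $(x,y)$ of representations of
$\pi_1(S)$ and $\pi_1(S')$. By~(c) the projection $B\to A$ is flat. The
locus where $y$ is reducible has dimension at most $13+(6g-1)$, whereas
$\dim B=6g+15$. So $y$ is irreducible at the generic point of every
divisor of $B$. Over the irreducible characters $B\to\X$ is a principal
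$\operatorname{PGL}_2$-bundle. Thus each prime divisor of $\X$ determines
one of $B$, with the same order function on $\K$.

The map $(x,y)\mapsto(\Phi(x),y)$ induces a birational self-map $\Psi$ of
$\X$. Glue $S'\times[0,1]$ to $X$ along the annulus in $\partial X$ between
$S_-$ and $S_+$. The result $\widehat X$ is a cobordism between two copies
$\Sigma_\pm$ of $\Sigma$, and the graph of $\Psi$ generically consists of
restrictions of representations of $\pi_1(\widehat X)$. Restrictions from
an oriented $3$-manifold to its boundary form an isotropic family;
see~\cite{Sik}. Therefore $\Psi$ preserves $\omega$.

The coordinate ring of $A$ is factorial and its units are constant. So the
reduced polar divisor of $\Phi^{-1}$ has an equation $f$ that is defined
over $\Q$ and invariant under conjugation. We regard $f$ as an element of
$\OO$. Our goal is to show that it is constant.

\begin{lem}\label{lem:polar}
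Along each component of $\{f=0\}\subset\X$, some function
$(\tr\gamma)\circ\Psi^{-1}$ has a pole. Moreover, $f$ satisfies neither of
the two conclusions of Proposition~\ref{prop:key}.
\end{lem}

\begin{proof}
By flatness, the divisor of $B$ determined by such a component dominates a
component of the polar divisor in $A$. So some matrix
$\Phi^{-1}(x)(\gamma)$ has a pole along it. As $y$ is irreducible there,
the matrices $y(\gamma')$ span the matrix algebra over the local ring.
Hence some $\tr\bigl(\Phi^{-1}(x)(\gamma)\,y(\gamma')\bigr)$ has a pole.

By Lemma~\ref{lem:two}, $f$ is nonzero on representations whose image is a
finite $2$-group. Suppose that its zero set in $\X_{\SU}$ has dimension at
least $2n-1$. Since $\X_{\SU}$ is totally real, this set is Zariski dense
in some component of $\{f=0\}$. Then a function
$(\tr\gamma)\circ\Psi^{-1}$ tends to infinity at some point of $\X_{\SU}$.
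But this function is bounded by two on a dense subset of $\X_{\SU}$.
\end{proof}

\begin{lem}\label{lem:nozero}
The function $f\circ\Psi$ does not vanish along any prime divisor of $\X$.
\end{lem}

\begin{proof}
Let $w_0$ be the order along a prime divisor, and consider the symplectic
place $w=w_0\circ\Psi^*$. We must show that $w(f)\le0$. Give
$\Omega=\C(B)$ the valuation of the corresponding divisor of $B$. The pair
$(r_-^{-1}(x),y)$ defines a representation
$\pi_1(\widehat X)\to\SL_2(\Omega)$. It restricts to $(x,y)$ on
$\Sigma_-$ and to $(\Phi(x),y)$ on $\Sigma_+$. In the action on the tree,
$\pi_1(\Sigma_-)$ fixes a vertex.

Suppose that $\pi_1(\Sigma_+)$ also fixes a vertex. Then $w$ has a centre
on $\X$, and the residual character is irreducible because $y$ is. So $w$
is the order along a prime divisor. All the functions
$(\tr\gamma)\circ\Psi^{-1}$ are regular along it, so $w(f)=0$ by
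Lemma~\ref{lem:polar}.

Now suppose that $\pi_1(\Sigma_+)$ fixes no vertex. By
Proposition~\ref{prop:key} and Lemma~\ref{lem:polar}, it is enough to
verify the boundary relation. We adapt the argument of~\cite{CCGLS}.
Choose pants and vertices on $\Sigma_+$ as in Section~\ref{sec:val}.
Define an equivariant map from the universal cover of $\widehat X$ to the
tree as follows. Send the lifts of $\Sigma_-$ and of the pants to their
fixed vertices, send the lifted collars of the $c_j$ to geodesic segments,
and extend over the interior, transversely to the midpoints of the edges.
The preimage of the midpoints descends to a compact surface
$Z\subset\widehat X$, whose boundary consists of $\delta_j$ copies of
each $c_j$. The two types of vertices coorient $Z$, and so orient it.

An oriented edge $e$ corresponds to a line in the reduction of the lattice
at its initial vertex. The stabilizer of $e$ acts on this line by a
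character $\chi_e$, and reversing $e$ inverts the character. These
characters define a homomorphism from $H_1(Z)$ to the multiplicative
group of the residue field. It is trivial on $[\partial Z]$.

Orient the edges $e_1,\dots,e_{\delta_j}$ of the segment belonging to $c_j$
consistently. At an interior vertex, the two adjacent edges are distinct
eigenlines of $c_j$, so their eigenvalues are inverse to each other. It
follows that $\chi_{e_i}(c_j)$ is independent of $i$. Reversing a
coorientation inverts both the character and the boundary curve. Thus all
copies of $c_j$ in $\partial Z$ contribute the same residual eigenvalue of
$c_j$. Choosing the extension of $w$ to $L$ so that this eigenvalue is
$\bar\lambda_j$, we obtain~\eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:nozero} and normality, $1/(f\circ\Psi)$ belongs to
$\OO$. The valuation $v$ of Lemma~\ref{lem:generic} is nonpositive on all
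nonzero elements of $\OO$, so $v(f\circ\Psi)\ge0$. By the same lemma $f$
is constant. Thus $\Phi^{-1}$ is regular. By symmetry so is $\Phi$, and
$\Psi$ is an automorphism of $\X$.

March\'e and Simon~\cite{MS} proved that in genus at least three every
automorphism of $\X$ is induced by a homeomorphism $h$ of $\Sigma$,
followed by multiplication by a character $\pi_1(\Sigma)\to\{\pm1\}$. Here
the character is trivial, since $\Psi$ fixes the trivial representation.
Also $\Psi$ preserves the trace of every simple closed curve in $S'$,
including $\partial S'$. By~(b), $h$ fixes the isotopy classes of all
these curves. So, by the Alexander method, we may assume that $h$ is the
identity on $S'$.

The representations $(\Phi(x),y)$ and $(x\circ h_*,y)$ now have the same
character. When $y$ is irreducible they are conjugate by a matrix
commuting with $y$, and hence they are equal. Therefore
$\Phi(x)=x\circ h_*$ for all $x$, which is the assertion.
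\end{proof}

\section{Non-fibred knots with monic Alexander polynomials}\label{sec:proof}

\begin{thm}\label{thm:nonfibred}
Suppose that $K$ is not fibred and that $\pi_1(X)$ has a faithful
nondegenerate representation into $\SL_2(\C)$. Then for at least one of
the two signs, and for all but finitely many $p$,
$$\liminf_qN_\pm(q)/q^{6g}\ge2 .$$
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:count}, it suffices to rule out
$d_+=d_-=1$. In that case Theorem~\ref{thm:rigid}, applied to the faithful
representation, gives $i_+=i_-\circ h_*$. So $i_+$ and $i_-$ have the same
image, and the closed surface $\partial X$ lifts to the cover $X'$ of $X$
that corresponds to this image. The manifold $X'$ is aspherical with free
fundamental group, so the lift is null-homologous. Therefore $X'$ is
compact and the lift is its entire boundary. Thus the cover has degree
one and both $i_\pm$ are isomorphisms. Then $\pi'$ is finitely generated,
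and $K$ is fibred by Stallings' theorem~\cite{St1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:fibred} shows that (1) implies~(2). Lemma~\ref{lem:ad}
and Theorem~\ref{thm:nonfibred} show that (3) implies~(1).

Assume (2). The asymptotic statement in (3) follows at once, so by
Lemma~\ref{lem:ad} it remains to prove that the holonomy is nondegenerate.
After conjugation its entries lie in a number field. Choose a prime $p$
as in (2), and a prime above it at which the entries are integral.
Reduction gives $\bar\rho\colon\pi\to\SL_2(\F_q)$, where $q$ may be taken
arbitrarily large. By Lang's theorem there is $M\in\SL_2(k)$ with
$F(M)=M\bar\rho(\mu)$. Then $M\bar\rho M^{-1}$ satisfies~\eqref{eq:frob}
with the positive sign, so it is nondegenerate by Lemma~\ref{lem:dual}.
Since $V$ is invariant under conjugation and open in the scheme $Y$, the
holonomy lies in $V$ as well.
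\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
If $X$ is a handlebody, then $Y_\C$ is irreducible and the faithful
representations are Zariski dense in it. The open set $V_\C$ is nonempty
by Lemma~\ref{lem:two}, so it contains one of them. Now apply
Theorems~\ref{thm:fibred} and~\ref{thm:nonfibred}.
\end{proof}

\begin{remark}
The dual numbers in (2), and the polynomial $\Delta^{\Ad}$ in (3), serve
only to make the holonomy nondegenerate. We do not know whether they can
be omitted from Theorem~\ref{thm:main}.
\end{remark}

\end{document}
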